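\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fD}{\mathit{fD}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\title{Bounds of Optimal Order for Cusp Shape and\\ Fractional Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmalian proved that the skew of a cusp of a fibred hyperbolic 3-manifold differs from the fractional Dehn twist coefficient by at most $6|\chi|d+3$, where $\chi$ is the Euler characteristic of the fibre and $d$ is a translation distance in the arc graph. We show that the complex cusp shape lies in a disc tangent to the real axis at the fractional Dehn twist coefficient, and in a cone with vertex at that point. The diameter of the disc is at most $720|\chi|d$. It is also at most $24$ times the volume, whatever the fibre. The width of the cone is linear in $|\chi|$, where the previous estimate had degree six. All of these bounds are optimal up to universal constants. We also show that the factor $|\chi|$ in Schmalian's theorem cannot be removed, even when the fibre has connected boundary.
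\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface of finite type, with non-empty boundary and possibly with punctures, and write $\chi=\chi(S)$. Let $\varphi$ be an orientation-preserving diffeomorphism of $S$ that fixes $\partial S$ pointwise and is isotopic to a pseudo-Anosov map. The interior $M_\varphi$ of its mapping torus is hyperbolic. Each component $R\subset\partial S$ determines a maximal cusp $C\subset M_\varphi$ and a fractional Dehn twist coefficient $\fD=\fD(\varphi,R)$. This article is about how closely the shape of $C$ determines $\fD$.

\begin{definition}
Let $\gamma_\partial,\gamma_{lat}\in\pi_1(\partial C)$ be the classes of $R$ and of the suspension of a point of $R$, and let $l(\cdot)$ denote Euclidean length on $\partial C$. The torus $\partial C$ is similar to $\C/(\Z+\tau\Z)$ with $\gamma_\partial=1$, $\gamma_{lat}=\tau$ and $\im\tau>0$. We call $\tau=\tau(\varphi,R)$ the \emph{cusp shape} and $\sk=\re\tau$ the \emph{cusp-skew}. Signs are chosen so that a Dehn twist about $R$ adds $1$ to both $\tau$ and $\fD$.
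\end{definition}

Let $\mathcal A(S,R)$ be the graph of essential arcs with at least one end on $R$, two arcs being adjacent when they are disjoint. Write $d(\varphi)$ for the translation distance of $\varphi$ on this graph, and $\bar d(\varphi)=\lim_n d(\alpha,\varphi^n\alpha)/n\le d(\varphi)$ for the stable translation distance. Futer and Schleimer \cite{FS14} estimated the height $l(\gamma_\partial)\im\tau$ of the cusp in terms of $\bar d(\varphi)$. Schmalian \cite[Theorem 2]{Sch24} then proved
\begin{equation}\label{eq:old}
|\sk-\fD|\le 6|\chi|\,d(\varphi)+3 .
\end{equation}
His applications rest on combining the two results, which gives \cite[Section 9]{Sch24}
\begin{equation}\label{eq:old2}
|\sk-\fD|\le 19296\,\chi^6\im\tau+3 .
\end{equation}
Our main result strengthens both inequalities.

\begin{theorem}\label{thm:main}
For all $S,\varphi,R$ as above:
\begin{enumerate}
\item[(a)] $|\tau-\fD|\le\big(3|\chi|/l(\gamma_\partial)+\frac12\big)\,\bar d(\varphi)$;
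\item[(b)] $|\tau-\fD|^2\le 720\,|\chi|\,\bar d(\varphi)\im\tau$;
\item[(c)] $|\sk-\fD|\le 1440\,|\chi|\im\tau$.
\end{enumerate}
\end{theorem}

Since $l(\gamma_\partial)\ge1$, part (a) improves \eqref{eq:old} for every $\varphi$. It follows from a short refinement of the pleated surface arguments of \cite{FS14,Sch24}. Parts (b) and (c) need a different method. Part (b) places $\tau$ in a disc tangent to $\R$ at $\fD$, so it bounds $|\sk-\fD|$ by a multiple of the geometric mean of $|\chi|\bar d(\varphi)$ and $\im\tau$. Part (c) lowers the exponent in \eqref{eq:old2} from $6$ to $1$.

In \cite[Section 8]{Sch24} Schmalian raises the possibility of removing $|\chi|$ from \eqref{eq:old}. This can be done if translation distance is replaced by volume. Let $m=m(R)$ be the number of prongs of the stable lamination at $R$.

\begin{theorem}\label{thm:vol}
For all $S,\varphi$ as above,
$$\sum_{R\subset\partial S} m(R)^2\,\frac{|\tau(\varphi,R)-\fD(\varphi,R)|^2}{\im\tau(\varphi,R)}\le 24\vol(M_\varphi).$$
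In particular $|\sk-\fD|\le 12\vol(M_\varphi)/m^2$ at every boundary component.
\end{theorem}

If translation distance is kept, then $|\chi|$ cannot be removed. Moreover, all the bounds above have the right order. We write $\asymp$ for equality up to a universal multiplicative constant.

\begin{theorem}\label{thm:sharp}
There are constants $c_0,j_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] There are compact surfaces $S$ of arbitrarily large genus, with connected boundary, and pseudo-Anosov maps $\psi$ of $S$ with $d(\psi)\le2$ and $|\sk-\fD|\ge c_0|\chi(S)|$.
\item[(b)] For all integers $n\ge j\ge j_0$ there is $(S,\varphi,R)$ such that $\vol(M_\varphi)$ is independent of $n$ and $j$, and
$$|\chi|\asymp n,\quad \bar d(\varphi)\le\frac1{n-1},\quad l(\gamma_\partial)\asymp j,\quad |\sk-\fD|\asymp\frac1j,\quad \im\tau\asymp\frac1{j^2}.$$
\end{enumerate}
\end{theorem}

In the examples of part (b), the two sides of theorem \ref{thm:main}(a), of theorem \ref{thm:main}(b) and of theorem \ref{thm:vol} agree up to a universal factor. This remains true with $\sk$ in place of $\tau$ in $|\tau-\fD|$. When $j=n$ the two sides of theorem \ref{thm:main}(c) also agree in this sense. We do not determine the best numerical constants.

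Finally, theorem \ref{thm:main}(c) improves the Dehn filling results of \cite{Sch24}. Let $\hat L(\gamma)=l(\gamma)/\sqrt{\area(\partial C)}$ denote normalised length.

\begin{corollary}\label{cor:fill}
We have $|\fD|\le1441\,|\chi|\cdot\min\{l(\gamma_{lat}),\hat L(\gamma_{lat})^2\}$.
\end{corollary}

The closest other results known to us are the exact McShane-type series for the cusp shape of a surface bundle, due to Bowditch \cite{Bow97} and to Akiyoshi, Miyachi and Sakuma \cite{AMS06}. The tangent discs in theorems \ref{thm:main} and \ref{thm:vol} are modelled on the Pommerenke--Levin--Yoccoz inequality of complex dynamics \cite{Hub93}. Our proofs estimate the areas of the strips into which the Cannon--Thurston map cuts the plane. The combinatorics of these strips was studied in \cite{CD06,Gue16}.

\section{Background on Cusp Geometry}

In this section and the next we treat every end of $S$ as a puncture. Put $G=\pi_1(S)$ and $\Gamma=\pi_1(M_\varphi)$. An auxiliary finite-area hyperbolic metric on $S$ gives an action of $G$ on $S^1=\partial\HH^2$. Since $G$ is normal in $\Gamma$, this extends to an action of $\Gamma$ by homeomorphisms. Let $p\in S^1$ be a parabolic point belonging to $R$, with stabiliser $\Lambda=\langle\gamma_\partial,\gamma_{lat}\rangle$ in $\Gamma$. Then $\Gamma=G\Lambda$, so $\Gamma p=Gp$. We identify $S^1\setminus\{p\}$ with $\R$ so that $\gamma_\partial$ acts by $\theta\mapsto\theta+1$.

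Let $\Gamma$ act on $\HH^3=\{(z,t):z\in\C,\ t>0\}$ so that $\gamma_\partial$ and $\gamma_{lat}$ translate by $1$ and $\tau$. For a parabolic point $u\in S^1$, let $z_u\in\hat\C$ be the point fixed by its stabiliser. Distinct $u$ give distinct $z_u$.

For $u=gp$ with $g\in G$, let $\xi_u\in\C^2$ be the first column of a matrix in $\mathrm{SL}_2(\C)$ representing $g$. It is well defined up to sign. Following Penner \cite{Pen87}, put
$$\lambda(u,v)=|\det(\xi_u,\xi_v)|,\qquad r_u=1/\lambda(p,u),\qquad D_u=\{z\in\C:|z-z_u|\le r_u\}.$$
The function $\lambda$ is $\Gamma$-invariant. The disc $D_u$ is bounded by the isometric circle of $g^{-1}$, so $|(g^{-1})'|\ge1$ on $D_u$. Direct calculation gives
\begin{equation}\label{eq:lambda}
|z_u-z_v|=\lambda(u,v)\,r_ur_v,\qquad l(\gamma_\partial)=1/\max_u r_u .
\end{equation}
As $l(\gamma_\partial)\ge1$ \cite[Lemma 8]{Sch24}, we have $\lambda(u,v)\ge1$ whenever $u\ne v$. The Pl\"ucker relation gives the Ptolemy inequality
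$$\lambda(u_1,u_3)\lambda(u_2,u_4)\le\lambda(u_1,u_2)\lambda(u_3,u_4)+\lambda(u_2,u_3)\lambda(u_4,u_1).$$

We call parabolic points $a<a'<a+1$ a \emph{disjoint pair} if the geodesics $pa$ and $pa'$ project to disjoint simple arcs of $S$.

\begin{lemma}\label{lem:pleat}
Let $a,a'$ be a disjoint pair. There is a finite-area hyperbolic structure on $S$ with the following properties. Its universal cover is the upper half-plane, with $p=\infty$ and with $\gamma_\partial$ translating by some $L>0$. Write $s_\theta$ for the position of $\theta\in\R$ on its boundary, and $\rho_u$ for the analogue of $r_u$. Then:
\begin{enumerate}
\item[(i)] $|z_{a'}-z_a|+|z_{a+1}-z_{a'}|\le L\le6|\chi|\max_u\rho_u$;
\item[(ii)] $\rho_u\le r_u$ for all $u\in Gp\setminus\{p\}$;
\item[(iii)] if $v\in\{a,a'\}$ and $|s_v-s_u|\le\rho_u$, then $z_v\in D_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the two arcs to an ideal triangulation and pleat the fibre along it \cite[Section 2]{FS14}. This gives a hyperbolic structure and an equivariant 1-Lipschitz map $f:\HH^2\to\HH^3$ which is isometric on each triangle. Scale the half-plane so that $f$ preserves height on the triangles with vertex $p$. Then $L$ is the length of a polygonal path from $z_a$ through $z_{a'}$ to $z_{a+1}$. The maximal cusp of the surface at $p$ has area $L/\max\rho_u$. By B\"or\"oczky's packing bound \cite{Bor78} this is at most $\frac3\pi\cdot2\pi|\chi|$. This proves (i).

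Let $H_p$ be the height function on $\HH^3$, and put $H_{gp}=H_p\circ g^{-1}$. Thus $H_u(z,t)=r_u^2t/(|z-z_u|^2+t^2)$. Define $H'_u$ on $\HH^2$ in the same way. We have $H_p\circ f=H'_p$ at large heights, and $\log H_p\circ f$ is 1-Lipschitz. Hence $H_p\circ f\ge H_p'$ everywhere, and by equivariance $H_u\circ f\ge H'_u$. For $v\in\{a,a'\}$ we have $f(s_v,t)=(z_v,t)$ for all $t$, so
$$r_u^2\,(|s_v-s_u|^2+t^2)\ge\rho_u^2\,(|z_v-z_u|^2+t^2).$$
Letting $t\to\infty$ gives (ii), and letting $t\to0$ gives (iii).
\end{proof}

\section{Background on Fractional Dehn Twist Coefficients}

Lift the stable geodesic lamination of $\varphi$ to $\HH^2$. Each parabolic point lies on the boundary of one complementary region. The geodesics joining it to the other ideal vertices of that region are its \emph{stable prongs}. They cross neither each other, nor the leaves, nor the stable prongs of other parabolic points. Unstable prongs are defined in the same way, and the two kinds alternate around each parabolic point.

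The stable prongs at $p$ end at points $\dots<\theta_0<\theta_1<\dots$ with $\theta_{j+m}=\theta_j+1$. There is an integer $k$ with $\gamma_{lat}\theta_j=\theta_{j+k}$ for all $j$, and $\fD=k/m$. This is the definition of \cite{HKM07}, read in the universal cover. The intervals $(\theta_j,\theta_{j+1})$ are the \emph{sectors} of $p$. Sectors of other parabolic points, and unstable sectors, are defined likewise.

We use the Cannon--Thurston map \cite{CT07}, which in the punctured case is due to Bowditch.

\begin{theorem}[\cite{Bow07}; see also {\cite[Fact B]{Gue16}}]\label{thm:CT}
There is a continuous $\Gamma$-equivariant surjection $\iota:S^1\to\hat\C$ with $\iota(u)=z_u$ for parabolic $u$. Its fibres with more than one point are of two kinds:
\begin{enumerate}
\item[-] the ideal vertices of a leaf, or of a finite-sided complementary polygon, of the stable or unstable lamination;
\item[-] a parabolic point together with the endpoints of its stable and unstable prongs.
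\end{enumerate}
\end{theorem}

For $q=(z,t)\in\HH^3$ let $\nu_q$ be the visual probability measure on $\hat\C$. Its density at $\zeta$ is $\frac1\pi t^2/(|z-\zeta|^2+t^2)^2$.

\begin{lemma}\label{lem:inverse}
\begin{enumerate}
\item[(i)] If $\iota(\theta)=\iota(\theta')\neq\infty$, then $\theta$ and $\theta'$ lie in equal or adjacent sectors of $p$.
\item[(ii)] Almost every point of $\hat\C$ has exactly one preimage under $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A fibre not containing $p$ contains no endpoint of a prong at $p$. By theorem \ref{thm:CT} it lies in one sector of $p$, or in one unstable sector of $p$, or in the union of a sector and an unstable sector that meet. An unstable sector meets exactly two sectors, and they are adjacent.

(ii) It is enough to show that $K=\iota(I)\cap\iota(J)$ is null when $I,J\subset S^1$ are disjoint closed arcs. If not, $K$ has a Lebesgue density point $z\in\C$ which is not parabolic, and $\nu_{(z,t)}(K)\to1$ as $t\to0$. Since $M_\varphi$ has finite volume, there are $t_k\to0$ and $g_k\in\Gamma$ such that the points $g_k(z,t_k)$ stay in a compact set. So $\nu_q(g_kK)\to1$ for any fixed $q$.

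One of $g_kI$ and $g_kJ$ covers at most half of $S^1$. After passing to a subsequence, these shorter arcs all lie in one closed arc $I'\ne S^1$. Then $\iota(I')$ is closed and has full measure, so it is all of $\hat\C$. But some hyperbolic element of $G$ has a fixed point outside $I'$. This point is not parabolic and is not the endpoint of a leaf, so it is the only preimage of its image. This is a contradiction.
\end{proof}

So $\Theta=\iota^{-1}$ is a measurable $\Gamma$-equivariant map defined almost everywhere. From now on we ignore null sets. Note that $\Theta(z+1)=\Theta(z)+1$. Also $\Theta$ is bounded on compact subsets of $\C$, because $\iota(p)=\infty$.

\medskip\noindent\textbf{Normalisation.} Replacing $\varphi$ by $\varphi^k$ multiplies $\tau$, $\fD$, $\bar d(\varphi)$ and the volume by $k$. It does not change $m$, nor, by \eqref{eq:lambda}, $l(\gamma_\partial)$. A boundary twist does not change $\tau-\fD$. Hence theorems \ref{thm:main} and \ref{thm:vol} are unaffected by both operations. Until the end of section \ref{sec:vol} we may therefore assume that $\fD=0$ at every boundary component. Then $\gamma_{lat}$ fixes every $\theta_j$. We also take $\theta_0=0$, so that $\gamma_{lat}$ fixes every integer.

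For a measurable set $E\subset\C$ with $E+\tau=E$, write $|E|$ for the area of $E/\tau\Z$. The integer translates of $\Theta^{-1}(0,1)$ tile $\C$, so
\begin{equation}\label{eq:tile}
|\Theta^{-1}(0,1)|=\im\tau .
\end{equation}
Let $x(z)=\re(z\bar\tau)/|\tau|$ be the coordinate in the direction of $\tau$. Let $w_E(x_0)$ be the length of $E\cap\{x=x_0\}$. Its maximal function $w_E^*(x_0)$ is the supremum of the averages of $w_E$ over intervals containing $x_0$. Both functions have period $|\tau|$.

\begin{lemma}\label{lem:max}
If $0<|E|<\infty$, then $\displaystyle\int_0^{|\tau|}\frac{dx}{w_E^*(x)}\ge\frac{|\tau|^2}{4|E|}$.
\end{lemma}

\begin{proof}
The Hardy--Littlewood weak type inequality holds on the line with constant $2$. Applied over many periods, it shows that $\{w_E^*>1/\sigma\}$ has measure at most $2|E|\sigma$ in each period. So the integral is at least $\int_0^{|\tau|/(2|E|)}(|\tau|-2|E|\sigma)\,d\sigma=|\tau|^2/(4|E|)$.
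\end{proof}

\section{Isometric Discs of Simple Loops}

A \emph{loop} is an essential simple arc with both ends at the puncture $R$. Let $\mathcal S\subset\R$ be the set of $u$ such that $pu$ projects to a loop. The group $\Lambda$ acts freely on $\mathcal S$. We prove two facts about the discs $D_u$ with $u\in\mathcal S$: together they have small area, and few of them are needed to connect a disjoint pair.

\begin{proposition}\label{prop:area}
The set $U=\bigcup\{D_u:u\in\mathcal S\cap(-1,3)\}$ is invariant under translation by $\tau$, and $|U|\le14\im\tau$.
\end{proposition}

The intervals $I_u$ in the proof lie in McShane's gaps \cite{McS98}. The way we use them is in the spirit of Behrstock's inequality \cite{Beh06}.

\begin{proof}
Invariance holds because $\gamma_{lat}$ fixes the integers. For $u\in\mathcal S$, let $\gamma_u$ generate the stabiliser of $u$ in $G$. Let $I_u\subset\R$ be the open interval with endpoints $\gamma_u^{\pm1}p$. It contains $u$.

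We claim that $I_u$ contains no other point $v\in\mathcal S$. Choose a half-plane coordinate in which $u=\infty$, $p=0$ and $\gamma_u$ translates by $1$. Then $v\in I_u$ means $|v|>1$. So the geodesic from $0$ to $v$ crosses its translate from $1$ to $v+1$, and $v\notin\mathcal S$.

It follows that each point of $\R$ lies in at most two of the intervals $I_u$, one with $u$ on each side of it. The family $(I_u)$ is $\Lambda$-equivariant and $\C/\Lambda$ has area $\im\tau$. Hence
\begin{equation}\label{eq:gaps}
\sum_{u\in\mathcal S/\Lambda}\area\Theta^{-1}(I_u)\le2\im\tau .
\end{equation}

For $u=gp\in\mathcal S$ with $g\in G$, put $\bar u=g^{-1}p$. This corresponds to reversing the loop, and it induces an involution of $\mathcal S/\Lambda$. The element $g^{-1}$ sends $p$ to $\bar u$, and sends $u\pm1$ to the endpoints of $I_{\bar u}$. So it sends $S^1\setminus[u-1,u+1]$ onto $I_{\bar u}$.

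Now let $u\in\mathcal S\cap(-1,3)$ and $D_u'=D_u\setminus\Theta^{-1}[-2,4]$. By the last paragraph, $g^{-1}D'_u\subset\Theta^{-1}(I_{\bar u})$. Since $|(g^{-1})'|\ge1$ on $D_u$, we get $\area D_u'\le\area\Theta^{-1}(I_{\bar u})$. Each $\Lambda$-orbit in $\mathcal S$ meets $(-1,3)$ in exactly four $\gamma_{lat}$-orbits. By \eqref{eq:tile} and \eqref{eq:gaps},
$$|U|\le|\Theta^{-1}[-2,4]|+4\cdot2\im\tau=14\im\tau.\qedhere$$
\end{proof}

A \emph{loop system} $\mathcal T$ is a maximal collection of disjoint, pairwise non-isotopic loops. It has at most $3|\chi|$ loops, and it cuts $S$ into triangles and once-punctured monogons. Let $V(\mathcal T)\subset\mathcal S$ be the set of endpoints of lifts of these loops issuing from $p$. This set is invariant under $\theta\mapsto\theta+1$ and has at most $6|\chi|$ points in each period. For a loop $e$ with a lift $uv$, put $\lambda_e=\lambda(u,v)$.

\begin{proposition}\label{prop:chain}
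Let $0<a<a'<1$ be a disjoint pair, and let $L$ be as in lemma \ref{lem:pleat}. There are points $u_0<\dots<u_k$ in $\mathcal S\cap(-1,3)$, with $k\le6|\chi|$, such that:
\begin{enumerate}
\item[(i)] $z_a$, $z_{a'}$ and $z_{a+1}$ lie in $D_{u_0}\cup\dots\cup D_{u_k}$;
\item[(ii)] for each $i$, either $D_{u_{i-1}}$ meets $D_{u_i}$, or $\lambda(u_{i-1},u_i)\le6|\chi|/L$.
\end{enumerate}
\end{proposition}

The proof starts from a Ford domain and improves it by flips, as in the construction of canonical triangulations \cite{Pen87,EP88}. One short loop is kept throughout, which stops the $u_i$ from drifting out of $(-1,3)$.

\begin{proof}
\emph{Step 1: the initial loop system.} In the half-plane of lemma \ref{lem:pleat}, consider the region above all the semicircles with centre $s_u$ and radius $\rho_u$. Modulo $\gamma_\partial$ this is a Ford fundamental domain for $G$. It has finitely many sides, and meets the real axis in finitely many points. Vertical rays from corresponding points on two paired sides join up to form a loop. These loops are pairwise disjoint, because the interior of the domain embeds in $S$. Extend them to a loop system $\mathcal T_0$.

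For $\theta\in\R$, let $\pi_0(\theta)\in V(\mathcal T_0)$ be the point $u$ whose side lies over $s_\theta$. If the closures of two sides do, take the left one. Thus $u$ maximises $\rho_u^2-(s_\theta-s_u)^2$, and the maximum is non-negative. So $\pi_0$ is non-decreasing and commutes with $\theta\mapsto\theta+1$. By lemma \ref{lem:pleat}(iii), $z_v\in D_{\pi_0(v)}$ for $v=a,a'$.

Choose $c$ with $\rho_c$ maximal. Then $\pi_0(c)=c$. By lemma \ref{lem:pleat}(i) and (ii),
$$\lambda_c:=\lambda(p,c)\le6|\chi|/L .$$

\emph{Step 2: flips.} Call a triangle of a loop system \emph{bad} if its sides $e,e_1,e_2$ satisfy $\lambda_e>\lambda_1+\lambda_2$ and $\lambda_e>\lambda_c$, where $\lambda_i=\lambda_{e_i}$. Suppose $\mathcal T$ has a bad triangle, and choose one, $\Delta$, with $\lambda_e$ as large as possible. Note that $e$ is not the loop of $c$, and that it occurs only once as a side of $\Delta$. We replace $e$ by a loop $e'$ so as to decrease
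$$W(\mathcal T)=\sum_{\text{triangles}}(\text{product of the three values of }\lambda).$$

Suppose first that the other side of $e$ is a triangle. Its union with $\Delta$ is a quadrilateral with sides $e_1,e_2,e_3,e_4$ in cyclic order. Let $e'$ be the other diagonal. We have $|\lambda_3-\lambda_4|\le\lambda_e$, since otherwise the second triangle would be bad with a longer side. By the Ptolemy inequality,
\begin{align*}
\lambda_e\lambda_{e'}(\lambda_1\lambda_4+\lambda_2\lambda_3)&\le(\lambda_1\lambda_3+\lambda_2\lambda_4)(\lambda_1\lambda_4+\lambda_2\lambda_3)\\
&=\lambda_3\lambda_4(\lambda_1+\lambda_2)^2+\lambda_1\lambda_2(\lambda_3-\lambda_4)^2<\lambda_e^2(\lambda_1\lambda_2+\lambda_3\lambda_4).
\end{align*}
Dividing by $\lambda_e$ shows that $W$ decreases.

Suppose instead that the other side of $e$ is a punctured monogon. Its union with $\Delta$ is a punctured bigon. Let $e'$ be the other loop in this bigon that encloses the puncture. Lift $\Delta$ to a triangle with vertices $u,v,\beta u$, where $\beta\in G$ is a parabolic around the puncture. Then $e$ lifts to the geodesic from $u$ to $\beta u$, and $e'$ to the geodesic from $v$ to $\beta v$. Write $\beta\xi=\xi+\det(\xi,\eta)\eta$ with $\eta\in\C^2$. Then $\lambda_e=|\det(\xi_u,\eta)|^2$ and $\lambda_{e'}=|\det(\xi_v,\eta)|^2$, so
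$$\sqrt{\lambda_e\lambda_{e'}}=|\det(\xi_v,\beta\xi_u)-\det(\xi_v,\xi_u)|\le\lambda_1+\lambda_2<\lambda_e .$$
Hence $\lambda_{e'}<\lambda_e$, and again $W$ decreases.

In both cases call the new loop system $\mathcal T'$. Let $v\in V(\mathcal T)$ be the endpoint of a lift of $e$. This lift bounds a lift of $\Delta$ with vertices $p,v,v'$, where $v'$ is a neighbour of $v$ in $V(\mathcal T)$. Say $pv'$ is a lift of $e_1$. By \eqref{eq:lambda},
$$|z_v-z_{v'}|=\frac{\lambda_2}{\lambda_e\lambda_1}<\frac{\lambda_e-\lambda_1}{\lambda_e\lambda_1}=r_{v'}-r_v ,$$
so $D_v\subset D_{v'}$. Send each such $v$ to $v'$, and fix the other points of $V(\mathcal T)$. This defines a non-decreasing map $V(\mathcal T)\to V(\mathcal T')$ which commutes with $\theta\mapsto\theta+1$, fixes $c$, and sends each disc into the disc of its image.

\emph{Step 3: termination.} Start from $\mathcal T_0$ and flip while there is a bad triangle. Every loop is a side of some triangle, as $S$ is not a thrice-punctured sphere. Since $\lambda\ge1$, every loop that occurs has $\lambda\le W_0:=W(\mathcal T_0)$.

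Consider consecutive points $u,v\in V(\mathcal T)$. If they bound a corner of a triangle, then $|z_u-z_v|\le W_0$ by \eqref{eq:lambda}. If they bound the corner of a monogon, then $\{u,v\}=\{\beta p,\beta^{-1}p\}$ for a parabolic $\beta$. The formula for $\beta$ above gives $\lambda(u,v)=2\lambda(p,u)=2\lambda(p,v)$, and so
\begin{equation}\label{eq:monogon}
|z_u-z_v|=r_u+r_v\le2 .
\end{equation}
Hence every loop that occurs has a lift $pu$ with $z_u$ a bounded distance from $z_c$ and with $r_u\ge1/W_0$. By \eqref{eq:lambda}, distinct such points $z_u$ are at least $W_0^{-2}$ apart. So only finitely many loops occur. As $W$ strictly decreases, the process ends at a loop system $\mathcal T$ with no bad triangle.

\emph{Step 4: the chain.} Composing $\pi_0$ with the maps of step 2 gives a non-decreasing map $\pi:\R\to V(\mathcal T)$. It commutes with $\theta\mapsto\theta+1$ and fixes $c+\Z$, so $|\pi(a)-a|\le1$. Moreover $z_v\in D_{\pi(v)}$ for $v=a,a',a+1$. Let $u_0<\dots<u_k$ be the points of $V(\mathcal T)$ in $[\pi(a),\pi(a)+1]\subset(-1,3)$. Then $k\le6|\chi|$ and (i) holds.

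Suppose that consecutive discs $D_u,D_v$ are disjoint. By \eqref{eq:monogon}, $u$ and $v$ bound a corner of a triangle. By \eqref{eq:lambda}, $\lambda(u,v)>\lambda(p,u)+\lambda(p,v)$. This triangle is not bad, so $\lambda(u,v)\le\lambda_c$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first turn proposition \ref{prop:chain} into an estimate for the width of the set $U$ of proposition \ref{prop:area}.

\begin{lemma}\label{lem:step}
Let $0<a<a'<1$ be a disjoint pair. Let $J$ be the smallest interval containing $x(z_a)$, $x(z_{a'})$ and $x(z_{a+1})$. Then
$$\int_J\frac{dx}{w_U^*}\le\frac{40}\pi|\chi| .$$
\end{lemma}

\begin{proof}
Take the discs of proposition \ref{prop:chain}, which all lie in $U$. Whenever two consecutive discs are disjoint, add the segment joining their centres. The resulting set is connected, so its image under $x$ contains $J$.

A disc of radius $r$ projects to an interval of length $2r$ on which $w_U^*\ge\pi r/2$. So each of the at most $6|\chi|+1$ discs contributes at most $4/\pi$ to the integral.

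Now consider an added segment from $z_u$ to $z_v$, with $r_u\ge r_v$. The projections of this segment and of $D_u$ lie in a common interval of length at most
$$r_u+|z_u-z_v|\le2|z_u-z_v|\le2\lambda(u,v)\,r_u^2\le12|\chi|\,r_u^2/L .$$
The integral of $w_U$ over this interval is at least $\pi r_u^2$. So $w_U^*\ge\pi L/(12|\chi|)$ on the projection of every added segment. By lemma \ref{lem:pleat}(i), $J$ has length at most $L$. Hence the segments together contribute at most $12|\chi|/\pi$. The total is at most $(36|\chi|+4)/\pi\le40|\chi|/\pi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Recall that $\fD=0$. Fix an arc $\alpha_0\in\mathcal A(S,R)$ with a lift $pv_0$, where $v_0\in(0,1)$. For $n\ge1$, the point $\gamma_{lat}^nv_0\in(0,1)$ is the endpoint of a lift of $\varphi^{\pm n}(\alpha_0)$. Let $\alpha_0,\dots,\alpha_N$ be a shortest path to this arc in $\mathcal A(S,R)$, so that $N/n\to\bar d(\varphi)$ as $n\to\infty$. Choose lifts $pv_i$ of $\alpha_i$ with $v_i\in(0,1)$ and $v_N=\gamma_{lat}^nv_0$. Then
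$$z_{v_N}-z_{v_0}=n\tau ,$$
and $v_{i-1},v_i$, taken in increasing order, form a disjoint pair.

(a) For a disjoint pair we have $|z_{a'}-z_a|\le|z_{a+1}-z_{a'}|+1$. By lemma \ref{lem:pleat} and \eqref{eq:lambda},
$$2|z_{a'}-z_a|\le L+1\le6|\chi|/l(\gamma_\partial)+1 .$$
Summing along the path gives $n|\tau|\le N\big(3|\chi|/l(\gamma_\partial)+\frac12\big)$. Now let $n\to\infty$.

(b) Let $J_1,\dots,J_N$ be the intervals of lemma \ref{lem:step} for these pairs. They cover the interval $Q$ between $x(z_{v_0})$ and $x(z_{v_N})$, which has length $n|\tau|$. Take a minimal subcover, consisting of $N'\le N$ intervals. Lemma \ref{lem:max}, proposition \ref{prop:area} and lemma \ref{lem:step} give
\begin{equation}\label{eq:key}
\frac{n|\tau|^2}{56\im\tau}\le\int_Q\frac{dx}{w_U^*}\le\frac{40}\pi|\chi|\,N' .
\end{equation}
Using $N'\le N$ and letting $n\to\infty$, we get (b) with the constant $2240/\pi<720$.

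(c) We may assume $\re\tau\ne0$. Each $J_i$ has length at least $|x(1)|=|\re\tau|/|\tau|$. No point lies in three intervals of a minimal cover, and in particular at most four of them contain an endpoint of $Q$. Hence $N'\le2n|\tau|^2/|\re\tau|+4$. Substituting this in \eqref{eq:key} and letting $n\to\infty$ gives (c) with the constant $4480/\pi<1440$.
\end{proof}

\section{Proof of Theorem \ref{thm:vol}}\label{sec:vol}

We continue to assume $\fD=0$. For $j\in\Z$, the plane is partitioned into the three $\tau$-invariant sets
$$E_j^-=\Theta^{-1}(-\infty,\theta_j),\qquad E_j=\Theta^{-1}(\theta_j,\theta_{j+1}),\qquad E_j^+=\Theta^{-1}(\theta_{j+1},\infty).$$
The next lemma says that if the strip $E_j$ has small area, then all three sets look large from a large region of $\HH^3$.

\begin{lemma}\label{lem:tripod}
Fix $j$. Let $h_-(q)$, $h_0(q)$, $h_+(q)$ be the $\nu_q$-measures of $E_j^-$, $E_j$, $E_j^+$. Then
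$$\int_{\HH^3/\langle\gamma_{lat}\rangle}h_-h_0h_+\,d\vol\ge\frac{|\tau|^2}{144\,|E_j|}.$$
\end{lemma}

\begin{proof}
Let $y$ be the linear coordinate on $\C$ orthogonal to $x$, with $y(1)>0$. The function $\Theta-y/y(1)$ is bounded, since it has period $1$, since $\gamma_{lat}$ preserves each sector, and since $\Theta$ is locally bounded. So there is $y_0$ such that $E_j^-\supset\{y<-y_0\}$ and $E_j^+\supset\{y>y_0\}$. By lemma \ref{lem:inverse}(i) and the continuity of $\iota$, the closures of $E_j^-$ and $E_j^+$ in $\C$ are disjoint. By periodicity they are a positive distance apart. In particular $|E_j|>0$.

The smooth map $h=(h_-,h_0,h_+)$ takes values in the standard 2-simplex $\Sigma$. We claim that each point $b=(b_-,b_0,b_+)$ in the interior of $\Sigma$ is attained on each vertical half-plane $\{x=x_0\}$. Take $\varepsilon>0$ smaller than every coordinate of $b$. In the half-plane consider a rectangle $\{|y|\le Y,\ t_0\le t\le t_1\}$.
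\begin{enumerate}
\item[-] If $t_1$ is large, then $h_0<\varepsilon$ on the top side, as $E_j$ lies in a strip.
\item[-] If $t_0$ is small, then $\min(h_-,h_+)<\varepsilon$ on the bottom side, as $E_j^-$ and $E_j^+$ are a positive distance apart.
\item[-] If $Y$ is then large, $h_->1-\varepsilon$ on the side $y=-Y$ and $h_+>1-\varepsilon$ on the side $y=Y$.
\end{enumerate}
So $h$ maps the boundary of the rectangle to a curve that is homotopic to $\partial\Sigma$ in $\Sigma\setminus\{b\}$. This proves the claim.

At a point of height $t$ in the half-plane $\{x=x_0\}$ we have
$$h_0\le\frac1\pi\int_\R\frac{t^2\,w_{E_j}(x)}{((x-x_0)^2+t^2)^2}\,dx\le\frac{w^*_{E_j}(x_0)}{2t}.$$
The second inequality holds because the kernel is even and decreasing in $|x-x_0|$, with integral $1/(2t)$. So for every $x_0$, the fibre $h^{-1}(b)$ has a point over $x_0$ at which $1/t\ge2b_0/w^*_{E_j}(x_0)$. Hyperbolic length is at least $|dx|/t$. By lemma \ref{lem:max}, for each regular value $b$ the length of $h^{-1}(b)$ in $\HH^3/\langle\gamma_{lat}\rangle$ is at least $b_0|\tau|^2/(2|E_j|)$. The coarea formula now gives
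$$\int_{\HH^3/\langle\gamma_{lat}\rangle}|dh_-\wedge dh_+|\,d\vol\ge\frac{|\tau|^2}{2|E_j|}\int_\Sigma b_0\,db_-\,db_+=\frac{|\tau|^2}{12|E_j|}.$$

Finally, the logarithm of the density of $\nu_q$ is 2-Lipschitz in $q$, so $|dh_i|\le2h_i$ for each of the three functions. Their sum is $1$, so up to sign $dh_-\wedge dh_+$ is the wedge product of any two of the $dh_i$. Use the two smallest, and note that the largest is at least $1/3$. This gives $|dh_-\wedge dh_+|\le12\,h_-h_0h_+$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:vol}]
Say that a parabolic point \emph{separates} three points of $S^1$ if they lie in three different sectors of it. At most one parabolic point separates a given triple. Indeed, let $u\ne u'$ be parabolic. Stable prongs do not cross, so $u'$ and the endpoints of its stable prongs lie in the closure of one sector $I$ of $u$. Then the complement of $\bar I$ lies in one sector of $u'$, and so do all the other sectors of $u$. If $u$ separates a triple, then two of its points lie in these other sectors, so $u'$ does not separate it.

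For $q\in\HH^3$, choose three points independently according to $\nu_q$. Let $P_u(q)$ be the probability that $u$ separates their images under $\Theta$. Then $\sum_uP_u(q)\le1$, and $P_{gu}(gq)=P_u(q)$ for $g\in\Gamma$. Choose a parabolic point $p_R$, with stabiliser $\Lambda_R$, for each $R\subset\partial S$. Integrating over $M_\varphi$ and unfolding gives
$$\sum_R\int_{\HH^3/\Lambda_R}P_{p_R}\,d\vol\le\vol(M_\varphi).$$

Fix $R$ and write $p=p_R$. Sorting triples by their middle sector gives
$$P_p(q)=6\sum_{j\in\Z}\nu_q(E_j^-)\,\nu_q(E_j)\,\nu_q(E_j^+).$$
The element $\gamma_\partial$ shifts $j$ by $m$, and $\sum_{j=0}^{m-1}|E_j|=\im\tau$ by \eqref{eq:tile}. Lemma \ref{lem:tripod} and the Cauchy--Schwarz inequality give
$$\int_{\HH^3/\Lambda}P_p\,d\vol\ge6\sum_{j=0}^{m-1}\frac{|\tau|^2}{144|E_j|}\ge\frac{m^2|\tau|^2}{24\im\tau}.$$
Summing over $R$ proves the inequality. It places $\tau$ in the disc of radius $12\vol(M_\varphi)/m^2$ tangent to $\R$ at $\fD$, which gives the last statement.
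\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

The examples come from the magic manifold $X$, the exterior of the alternating chain link with three components. Sequences in a fibred cone were used to produce small translation distances in \cite{KS19}, and we follow the same idea.

The components of the link bound twice-punctured discs $F_1,F_2,F_3\subset X$. Any two of them meet in one clasp arc, and the three clasp arcs are disjoint. Let $T_1,T_2,T_3$ be the boundary tori, with meridians $\mathbf m_i$ and longitudes $\mathbf l_i$. Write $(y_1,y_2,y_3)$ for the class $\sum y_i[F_i]$, viewed also as an element of $H^1(X)$. We use the following facts.
\begin{enumerate}
\item[-] With suitable orientations, $(1,0,0)$, $(1,1,1)$, $(0,1,0)$, $(0,0,-1)$ are the vertices, in cyclic order, of a fibred face of the Thurston norm ball. The class $(y_1,y_2,y_3)$ takes the value $y_i$ on $\mathbf m_i$, and the sum of the other two coordinates on $\mathbf l_i$ \cite[Section 1.4]{KKT13}.
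\item[-] A connected surface that realises the Thurston norm of a fibred class is a fibre \cite{Thu86}.
\item[-] All fibrations in an open fibred cone have the same suspension pseudo-Anosov flow, up to isotopy and reparametrisation. This is due to Fried \cite{Fri79}; see \cite[Appendix A]{Lan19} for manifolds with boundary.
\end{enumerate}
Let $\delta_i\in\pi_1(T_i)$ be the class of a closed orbit on $T_i$ traced out by the prongs. By the last fact, $\delta_i$ does not depend on the fibration, and every class in the open cone is positive on it.

\begin{proof}[Proof of theorem \ref{thm:sharp}(b)]
For $n\ge1$ and $k\ge0$, the class $(1,n,-k)$ lies in the open cone and has norm $1+n+k$. It takes the values $1$ and $n-k$ on $\mathbf m_1$ and $\mathbf l_1$. It is positive on $\delta_1$ for all such $n$ and $k$, which forces $\delta_1=\mathbf m_1$.

Now put $k=n-j$. Let $S$ be the oriented sum of $F_1$, of $n$ parallel copies of $F_2$, and of $k$ parallel copies of $-F_3$. Each $F_i$ remains connected when cut along its two clasp arcs. Resolving the intersections with $F_1$ joins each copy of $F_2$ or $-F_3$ to the next, and joins the outermost copies to $F_1$. So $S$ is connected. As $|\chi(S)|=1+n+k$, it is a fibre, and $|\chi(S)|\asymp n$.

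The surface $S$ has a single boundary component $R$ on $T_1$, of class $\gamma_\partial=\pm(\mathbf l_1-j\mathbf m_1)$. We regard its other ends as punctures. Choose the monodromy $\varphi$, relative to $R$, so that $\gamma_{lat}=\mathbf m_1$. Then $\gamma_{lat}=\delta_1$ fixes the prongs, so $\fD=0$. Write $\mathbf l_1=\omega\mathbf m_1$ in the Euclidean structure on $T_1$, where $\omega\in\C\setminus\R$ is a constant. Then $\tau=\pm1/(\omega-j)$, up to complex conjugation. For $j\ge j_0:=2|\omega|+2$ it follows that
$$|\sk|\asymp1/j,\qquad \im\tau\asymp1/j^2,\qquad l(\gamma_\partial)\asymp j .$$

Let $\alpha\subset F_2$ be an arc parallel to the clasp $F_1\cap F_2$ and disjoint from $F_1\cup F_3$. It runs from $T_1$ to $T_2$. Its parallel copies $\alpha_1,\dots,\alpha_n$ are disjoint essential arcs of $S$, each with one end on $R$. The rectangle between $\alpha_i$ and $\alpha_{i+1}$ has interior disjoint from $S$, and it runs from one side of $S$ to the other. So it is a product disc in $X$ cut along $S$. Numbering the arcs in the appropriate direction, we get $\varphi(\alpha_i)=\alpha_{i+1}$. Hence $d(\varphi^{n-1})\le1$ and $\bar d(\varphi)\le1/(n-1)$. Finally, $M_\varphi$ is the interior of $X$ for all $n$ and $j$.
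\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}(a)]
Fix an even $j\ge j_0$, and let $n\to\infty$ with $n\equiv1\pmod{j+1}$. Then $\gcd(n,k-1)=\gcd(k,n+1)=1$, so $S$ has exactly one boundary component on each of $T_2$ and $T_3$.

For $i=2,3$, the classes $(0,1,0)$ and $(0,0,-1)$ restrict to a basis of $H^1(T_i)$, so they do not both vanish on $\delta_i$. They and $(1,0,0)$ lie in the closed cone, so all three are non-negative on $\delta_i$. Hence $(1,n,-k)$ takes a value at least $k$ on $\delta_i$, and the boundary component on $T_i$ has at least $k$ prongs.

For large $n$ we can therefore cap off these two components. This gives a pseudo-Anosov map $\hat\varphi$ of a compact surface $\hat S$ with $\partial\hat S=R$ and $|\chi(\hat S)|=2n-j-1$. It still has $\fD=0$. Its mapping torus is a Dehn filling of $X$ along slopes on $T_2$ and $T_3$ that leave every finite set as $n\to\infty$. By the hyperbolic Dehn surgery theorem \cite{Thu79}, its cusp shape converges to the cusp shape $\tau$ found above. This $\tau$ depends only on $j$ and has non-zero real part. So for large $n$ the map $\psi=\hat\varphi^{\,n-2}$ satisfies $|\sk-\fD|\ge c_0|\chi(\hat S)|$, for a constant $c_0>0$.

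Extend the arcs $\alpha_i$ radially to the centre $o$ of the cap on $T_2$, and put $\beta_i=\alpha_i\cup\alpha_{i+1}$. Each $\beta_i$ is a simple arc with both ends on $R$. It is essential, since otherwise the pseudo-Anosov map $\hat\varphi$ of $\hat S\setminus\{o\}$ would fix the isotopy class of $\alpha_i$. We have $\psi(\beta_1)=\beta_{n-1}$, and these two arcs meet only at $o$. Arcs that cross at most once are at distance at most $2$ in the arc graph, by surgery at the crossing. So $d(\psi)\le2$.
\end{proof}

\section{Applications to Dehn Filling}

\begin{proof}[Proof of corollary \ref{cor:fill}]
By theorem \ref{thm:main}(c), $|\fD|\le|\re\tau|+1440|\chi|\im\tau\le1441|\chi||\tau|$. Moreover $l(\gamma_{lat})=l(\gamma_\partial)|\tau|\ge|\tau|$ and $\hat L(\gamma_{lat})^2=|\tau|^2/\im\tau\ge|\tau|$.
\end{proof}

The proof of \cite[Theorem 3]{Sch24}, on bi-Lipschitz control of Dehn fillings, uses its hypothesis on $\fD$ only to ensure that $\hat L(\gamma_{lat})^2\ge(|\chi|+2)K^2$ at each filled cusp. Here $K=K(\varepsilon,J)$ is the constant of \cite[Remark 21]{Sch24}. By corollary \ref{cor:fill}, that theorem holds with the threshold
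$$|\fD|\ge1441\,K^2\,|\chi|\,(|\chi|+2),$$
which has degree two in $|\chi|$ rather than seven.

Likewise, the volume estimate for closures of $n$-strand braids in \cite[Theorem 4]{Sch24} needs only $|\fD|>4$ and $l(\gamma_{lat})\ge7$. The Dehornoy floor is within $1$ of $\fD$, and $|\chi|=n-1$. So the estimate holds once the Dehornoy floor has absolute value at least $10087(n-1)+1$. The earlier threshold had degree five in $n$.

We do not answer \cite[Question 27]{Sch24}, which asks for a bound on fractional Dehn twist coefficients over all open books of a fixed manifold. Theorem \ref{thm:sharp}(a) does show that it cannot be approached by removing $|\chi|$ from \eqref{eq:old} for general monodromies.

\end{document}
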